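# Knowing how together: the validity problem for ATL with imperfect information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of validity for alternating-time temporal logic with imperfect information, under its standard subjective ("knowing how") semantics. With memoryless strategies, the logic is decidable and has the finite model property, and validity is NEXPTIME-complete for every fixed number of agents. With perfect recall and at least two agents, validity is $\Sigma^1_2$-complete, and there is no recursive axiomatization over either arbitrary or finite models. The upper bounds also cover distributed knowledge, distributed know-how and common knowledge.

## 1. Introduction

Liu and Wang [14] axiomatize multi-step know-how for groups that pool their information at every step and suffer no interference from outsiders. As a next step they point towards epistemic alternating-time temporal logic (ATL). There, each member of a group acts on her own observations, and the other agents may interfere.

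The standard logics for this setting are Schobbens' $\mathrm{ATL}_{ir}$, with memoryless strategies, and $\mathrm{ATL}_{iR}$, with perfect recall [22]. We ask whether their laws can be decided, or at least recursively axiomatized.

**Previous results.**

- With perfect information, ATL [1] has a complete axiomatization and EXPTIME-complete satisfiability [6, 24]. The proofs rely on fixpoint laws that fail under imperfect information [2].
- With imperfect information, complete systems are known for restricted notions of ability. These include one-step coalition strategies [15], multi-step strategies of one agent [4], and groups that share information [8, 14].
- Model checking is $\Delta^p_2$-complete for $\mathrm{ATL}_{ir}$ [22, 11] and undecidable for $\mathrm{ATL}_{iR}$ [3].
- Bulling and Jamroga [2] showed that the semantic variants have different validities. The tool MsATL [16] searches for models of bounded size.
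- Satisfiability of Strategy Logic, which has explicit strategy quantifiers and perfect information, was recently shown equivalent to true second-order arithmetic [19].

To my knowledge, decidability and recursive axiomatizability have remained open for both of Schobbens' logics since their introduction in 2004. Let $k$ be the number of agents.

**Theorem 1.** For every fixed $k\ge1$, $\mathrm{ATL}_{ir}$ has the finite model property and its validity problem is NEXPTIME-complete. Thus satisfiability is coNEXPTIME-complete.

**Theorem 2.** For every fixed $k\ge2$, validity for $\mathrm{ATL}_{iR}$ is $\Sigma^1_2$-complete, and validity over finite models is $\Pi^0_1$-hard. Neither set of validities is recursively axiomatizable. For $k=1$, validity is decidable.

**Method.** The difficulty is that strategies witnessing some abilities may combine to give further abilities. We describe the unavoidable combinations by a game on a finite set of positions. We then build a model in which no other combination helps. The model assigns knowledge to observations at random, or generically in the perfect-recall case.

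We use several older ideas: type elimination [18], actions named by formulas [6, 14, 15], random finite models [9], a tree partition argument in the style of [21], and cross-examination of two agents [17].

## 2. The logics

The agents are $1,\dots,k$. A *model* consists of:

- a nonempty set of states, with a valuation;
- an equivalence relation $\sim_a$ for each agent $a$, with classes $[s]_a$;
- a nonempty set of actions available to $a$ on each $\sim_a$-class;
- a function assigning a successor to each state and each profile of available actions.

Models may have any cardinality. A model is *finite* if it has finitely many states and actions.

An *ir-strategy* for $a$ assigns an available action to each $\sim_a$-class. An *iR-strategy* assigns to each nonempty finite sequence of classes an action available on the last one. A strategy for a coalition consists of one strategy for each member. It *enforces* $\gamma$ from $s$ if every path from $s$ consistent with it satisfies $\gamma$. Histories begin at $s$.

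For a nonempty coalition $A$, an *$A$-family* is a nonempty set $\mathcal D$ of nonempty subsets of $A$. Our language is
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\langle\!\langle\emptyset\rangle\!\rangle\gamma\mid\langle\!\langle A\rangle\!\rangle_{\mathcal D}\gamma,
\qquad
\gamma::=\mathsf X\varphi\mid\varphi\,\mathsf U\,\varphi\mid\varphi\,\mathsf W\,\varphi .$$
Here $\mathsf W$ is weak until, $\mathsf G\varphi=\varphi\,\mathsf W\bot$ and $\mathsf F\varphi=\top\mathsf U\varphi$.

The formula $\langle\!\langle\emptyset\rangle\!\rangle\gamma$, also written $\mathsf A\gamma$, holds at $s$ if all paths from $s$ satisfy $\gamma$. The formula $\langle\!\langle A\rangle\!\rangle_{\mathcal D}\gamma$ holds at $s$ if one strategy for $A$ enforces $\gamma$ from every state in
$$\bigcup_{D\in\mathcal D}\ \bigcap_{a\in D}[s]_a .$$

The standard operator $\langle\!\langle A\rangle\!\rangle$ is the case $\mathcal D=\{\{a\}:a\in A\}$ [22, 12]. The case $\mathcal D=\{A\}$ is know-how based on distributed knowledge [10]. Taking $\gamma=\varphi\,\mathsf U\,\varphi$ defines individual knowledge $K_a\varphi$, "everybody knows" $E_A\varphi$, and distributed knowledge.

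We prove the upper bounds for this whole language. The lower bounds use only the standard operators with $\mathsf X,\mathsf G,\mathsf U$. Sections 3–5 treat ir and iR together.

## 3. The elimination procedure

### Types and colours

Fix a formula $\varphi$ of length $n$. A *goal* is a pair $g=(A_g,\gamma_g)$ that occurs in a strategic subformula of $\varphi$. We write $\gamma_g$ as $\mathsf X\psi$, $\psi\,\mathsf U\chi$ or $\psi\,\mathsf W\chi$, and speak of $\mathsf X$-, $\mathsf U$- and $\mathsf W$-goals. An *$\emptyset$-goal* has $A_g=\emptyset$.

For each goal $g$ we introduce the following *atoms*:

- $o_g$, meaning that some strategy for $A_g$ enforces $\gamma_g$ from the current state itself;
- $[g,\mathcal D]$, for every $A_g$-family $\mathcal D$, meaning $\langle\!\langle A_g\rangle\!\rangle_{\mathcal D}\gamma_g$.

Every strategic subformula of $\varphi$ is identified with an atom. A truth assignment to the atoms and the letters of $\varphi$ therefore evaluates all subformulas. It is a *type* if it satisfies:

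- **(T1)** $[g,\mathcal D]$ implies $o_g$, and implies $[g,\mathcal D']$ whenever $\emptyset\ne\mathcal D'\subseteq\mathcal D$.
- **(T2)** For $\mathsf U$- and $\mathsf W$-goals, $\chi$ implies $o_g$, and $o_g$ implies $\psi\vee\chi$.

Every state $s$ of a model has a type $\mathrm{tp}(s)$.

For a nonempty set $D$ of agents, a *$D$-colour* is any set of atoms $[g,\mathcal D]$ with $\bigcup\mathcal D\subseteq D$. Let $t|D$ be the set of such atoms true in $t$. By the semantics,
$$s\sim_a s'\text{ for all }a\in D\quad\Longrightarrow\quad \mathrm{tp}(s)|D=\mathrm{tp}(s')|D.\tag{1}$$

We give two rules for removing a type from a set $T$ of types.

### The temporal rule

We use three notions.

- A goal $g$ is *pending* at $t$ if $o_g$ holds in $t$ and, unless $g$ is an $\mathsf X$-goal, $\chi$ fails in $t$.
- An $\emptyset$-goal $g$ is *denied* at $t$ if $o_g$ fails in $t$ and, unless $g$ is an $\mathsf X$-goal, $\psi$ holds in $t$.
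- A type *advances* an $\mathsf X$-goal if it satisfies $\psi$. It advances any other goal $g$ if it satisfies $o_g$.

A *demand* at $t$ consists of all pending $\emptyset$-goals, together with either

- a possibly empty set of pending goals with pairwise disjoint nonempty coalitions, or
- one symbol $\neg g$, where $g$ is denied at $t$.

In the *temporal game* on $T$, Spoiler chooses a demand at the current type. Builder answers with a next type in $T$. It must advance every goal in the demand, and must not advance $g$ if $\neg g$ is in the demand. Builder loses if he cannot answer. He also loses if some $\mathsf U$-goal, or some negated $\mathsf W$-goal, belongs to all demands from some point on.

> **Rule 1.** Remove $t$ if Builder has no winning strategy from $t$.

This is a generalized Büchi game. It is solvable in time polynomial in its size, and finite-memory strategies suffice [7].

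### The strategic rule

Fix a *root type* $r\in T$ and an atom $[h,\mathcal E]$. Put $B=A_h$.

A *view* of agent $a$ is either the symbol $\star$ or a function $v$ assigning a $D$-colour $v(D)$ to every $D\ni a$. Informally, $\star$ means that $a$ has the same observation as at the root. Otherwise, $v(D)$ is what the $D$-colour would be if the other members of $D$ had their root observations.

A *position* is a tuple $p=(t,v_1,\dots,v_k)$ of a type $t\in T$ and one view per agent such that, writing $R(p)=\{a:v_a=\star\}$,
$$\begin{aligned}
t|D&=r|D &&\text{if }\emptyset\ne D\subseteq R(p),\\
t|D&=v_a(D)&&\text{if }D\setminus R(p)=\{a\}.
\end{aligned}\tag{2}$$

The *legal moves* of agent $a$ at view $v$ are:

- $\mathrm{idle}$;
- $\mathrm{go}_g$, if $a\in A_g$;
- $\mathrm{share}_{g,\mathcal D}$, if $a\in A_g$ and $[g,\mathcal D]$ holds in $r$;
- $\mathrm{own}_g$, if $A_g=\{a\}$, $v\neq\star$ and $[g,\{\{a\}\}]\in v(\{a\})$.

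A share move uses a strategy whose existence is asserted at the root. An own move uses a strategy that the agent currently knows she has. With perfect recall, a go move continues a strategy begun earlier.

A *plan* $\tau$ gives each $a\in B$ a legal move as a function of her current view (ir), or of her sequence of views so far (iR). Agents outside $B$ idle.

Given a plan, we evaluate linear temporal logic (LTL) on infinite sequences of positions. Atoms and subformulas are read from the types. The predicate $\mathrm{hit}_{\mathcal D}$ says that $D\subseteq R(p)$ for some $D\in\mathcal D$. For a move $m$ with subscript $g$, the predicate $\mathrm{all}(m)$ says that every member of $A_g$ makes move $m$. For a predicate $\pi$, define
$$\mathrm{Keep}(g,\pi)=
\begin{cases}
\mathsf X\psi&\text{if }\gamma_g=\mathsf X\psi,\\
\chi\vee\mathsf X\big(o_g\ \mathsf O\ (o_g\wedge(\chi\vee\neg\pi))\big)&\text{if }\gamma_g=\psi\,\mathsf O\,\chi,\ \mathsf O\in\{\mathsf U,\mathsf W\}.
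\end{cases}$$
The second line says that, unless $\chi$ holds now, $o_g$ holds at all later times up to and including the first later time satisfying $\chi\vee\neg\pi$. For a $\mathsf U$-goal, that time must exist. Two facts are immediate.

- **(K1)** If $\pi'$ implies $\pi$ at all times, then $\mathrm{Keep}(g,\pi)$ implies $\mathrm{Keep}(g,\pi')$.
- **(K2)** $\mathrm{Keep}(g,\bot)\wedge\mathsf X\neg\pi$ implies $\mathrm{Keep}(g,\pi)$.

A sequence of positions is *admissible* for $\tau$ if the following hold at all times.

- **(A0)** $o_g\to\mathrm{Keep}(g,\top)$, for each $\emptyset$-goal $g$.
- **(A1)** $\mathrm{hit}_{\mathcal D}\wedge\mathrm{all}(\mathrm{share}_{g,\mathcal D})\to\mathrm{Keep}(g,\pi)$, for each share move. Here $\pi=\mathrm{all}(\mathrm{share}_{g,\mathcal D})$ under ir, and $\pi=\mathrm{all}(\mathrm{go}_g)$ under iR.
- **(A2)** $\mathrm{all}(\mathrm{own}_g)\to\mathrm{Keep}(g,\pi)$, for each $g$ with $|A_g|=1$. Here $\pi=\bot$ under ir, and $\pi=\mathrm{all}(\mathrm{go}_g)$ under iR.

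A *counterexample* to $\tau$ is an admissible sequence satisfying $\mathrm{hit}_{\mathcal E}\wedge\neg\gamma_h$ at time $0$. The plan *wins* if it has no counterexample.

> **Rule 2.** Remove $r$ if there is a winning plan for some atom $[h,\mathcal E]$ that is false in $r$.

### The characterization

**Theorem 3.** Start with the set of all types and apply the rules in any order.

(a) The type of a state of a model is never removed.

(b) If neither rule applies to $T$ and some type in $T$ satisfies $\varphi$, then $\varphi$ has a model. Under ir it has a finite model.

We prove this in Sections 4–7. First we derive its consequences.

*Proof of the upper bounds in Theorems 1 and 2.* By Theorem 3, $\varphi$ is unsatisfiable exactly when some finite sequence of removals deletes every type satisfying $\varphi$. The finite model property for ir also follows. For fixed $k$ there are $O(n)$ atoms, and hence $2^{O(n)}$ types, demands, views and positions.

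Under ir, guess the sequence of removals, with a plan for each use of Rule 2. This certificate has size $2^{O(n)}$. Each use of Rule 1 can be checked in exponential time. The counterexamples to a given plan are defined by an LTL formula with $O(n)$ temporal operators over the alphabet of positions. They are therefore recognized by a Büchi automaton with $2^{O(n)}$ states [23], whose emptiness we test. So validity is in NEXPTIME.

Under iR, a plan can be coded by a real. That it wins is a $\Pi^1_1$ statement, since being a counterexample is arithmetical in the plan and the sequence. The existence of a certificate is therefore $\Sigma^1_2$.

If $k=1$, the existence of a winning iR plan is an instance of LTL synthesis for one process with incomplete information. This is decidable [13]. ∎

## 4. Soundness of the rules

We prove Theorem 3(a). Fix a model, and assume inductively that all its types belong to $T$.

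Suppose a strategy enforces a $\mathsf U$- or $\mathsf W$-goal from a state where $\chi$ fails. After one step consistent with the strategy, its *residual* enforces the goal from the new state. Under ir the residual is the same strategy. Under iR each agent prefixes her histories with her previous observation. Iterating this fact, and treating $\mathsf X$-goals directly, gives:

- **(K3)** Suppose $A_g$ now takes the first step of a strategy enforcing $\gamma_g$, and afterwards follows it at least as long as $\pi$ holds. Then $\mathrm{Keep}(g,\pi)$ holds now.

**Rule 1.** Builder follows a path in the model. For each goal in the demand, he holds a strategy enforcing it from the current state. For $\neg g$, he holds a path violating $\gamma_g$. If a $\mathsf U$- or $\mathsf W$-goal, or its negation, was also in the previous demand, he keeps the residual strategy or the tail of the path.

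The coalitions in a demand are disjoint, and $\emptyset$-goals do not restrict transitions. So some transition follows everything he holds, and the type of its target is a legal answer.

A $\mathsf U$-goal demanded forever would give an outcome of an enforcing strategy on which $\chi$ never holds. A negated $\mathsf W$-goal demanded forever would give a violating path on which $\psi$ always holds. Both are impossible, so Builder wins.

**Rule 2.** Let $r=\mathrm{tp}(q)$, and let $\tau$ win for $[h,\mathcal E]$. We show that $[h,\mathcal E]$ holds at $q$.

Give the class $[q]_a$ the view $\star$. Give any other $\sim_a$-class $C$ the view $v$ defined by
$$v(D)=\mathrm{tp}(s)|D\qquad\text{for any }s\in C\cap\bigcap_{b\in D\setminus\{a\}}[q]_b ,$$
with $v(D)=\emptyset$ if there is no such $s$. By (1), this is well defined, and the type of any state together with the views of its classes satisfies (2). So every state determines a position.

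Fix a witnessing strategy for each atom $[g,\mathcal D]$ true at $q$. Also fix one for each $\sim_a$-class $C$ and each atom $[g,\{\{a\}\}]$ with $A_g=\{a\}$ that is true on $C$. Each $a\in B$ computes her move under $\tau$ from her own observations and acts as follows.

- For $\mathrm{share}_{g,\mathcal D}$, she uses her component of the witness fixed at $q$. For $\mathrm{own}_g$, she uses the witness fixed for her current class. Under iR, she starts this witness afresh, on a history of length one.
- Under iR, for $\mathrm{go}_g$, she looks at her last move other than $\mathrm{go}_g$. If it started a witness for $g$, she continues that witness.
- In all other cases she plays some fixed available action.

This is a strategy of the required kind. By (K3), the positions along each of its outcomes satisfy (A0)–(A2). An outcome starting in $\bigcup_{D\in\mathcal E}\bigcap_{a\in D}[q]_a$ also satisfies $\mathrm{hit}_{\mathcal E}$ initially. Since $\tau$ wins, that outcome satisfies $\gamma_h$. ∎

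## 5. Building a model

We now prove Theorem 3(b). Assume that neither rule applies to $T$.

### Colourings, tokens and scripts

Take disjoint sets $V_1,\dots,V_k$ of *vertices*, which will serve as observations. A *colouring* $c$ assigns a $D$-colour to every tuple in $\prod_{a\in D}V_a$, for every nonempty $D$. An *edge* is a pair $(e,t)$ with $e\in\prod_aV_a$ and $t\in T$ such that
$$c(e|D)=t|D\quad\text{for all nonempty }D.$$

A *token* for $g$ is a triple $x=(g,\mathcal D,f)$, where $f=e|A_g$ for some edge $(e,t)$ with $[g,\mathcal D]$ true in $t$. The token *mentions* the entries of $f$. It *covers* a tuple $e'$ if $e'|D=f|D$ for some $D\in\mathcal D$. If $(e',t')$ is an edge with $e'|D=f|D$, then $t'|D=t|D$, and this colour contains $[g,\{D\}]$ by (T1). Hence
$$\text{if a token for }g\text{ covers }e'\text{ and }(e',t')\text{ is an edge, then }o_g\text{ holds in }t'.\tag{3}$$

The *actions* of agent $a$, available everywhere, are:

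- $\mathrm{idle}$;
- $\mathrm{go}_g$ and all tokens for $g$, for each $g$ with $a\in A_g$;
- $\mathrm{test}_{g,0}$ and $\mathrm{test}_{g,1}$, for each $\emptyset$-goal $g$.

Only tokens mention vertices. For a token $x$ for $g$, let $\pi_x$ say that all members of $A_g$ play $x$ (under ir), or that they all play $\mathrm{go}_g$ (under iR).

A *script* is an infinite sequence $(e^i,t_i,\alpha^i)_{i\ge0}$ of edges and action profiles satisfying the following at every time $i$.

- **(S0)** $o_g\to\mathrm{Keep}(g,\top)$, for each $\emptyset$-goal $g$.
- **(S1)** If a token $x$ for $g$ covers $e^i$, and all members of $A_g$ play $x$ in $\alpha^i$, then $\mathrm{Keep}(g,\pi_x)$ holds.

Every suffix of a script is a script. A *vertex strategy* assigns actions to vertices (ir) or to nonempty sequences of vertices (iR).

**Lemma 4 (Realization).** There is a colouring with the following properties.

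(a) Every type in $T$ occurs in an edge.

(b) Let $(e,r)$ be an edge, $[h,\mathcal E]$ an atom false in $r$, and $\sigma$ a vertex strategy for $A_h$. Then some script has profiles consistent with $\sigma$, has types violating $\gamma_h$, and has $e^0|D=e|D$ for some $D\in\mathcal E$.

Under ir, the vertex sets can be chosen finite and the scripts ultimately periodic.

We first finish the model construction using this lemma.

### The model

Builder wins from every type in $T$. A finite-memory winning strategy gives a finite set $Z$, a surjection $z\mapsto t(z)$ onto $T$, and a successor $\mathrm{succ}(z,P)\in Z$ for every demand $P$ at $t(z)$. Builder wins every play generated by $\mathrm{succ}$, from every $z$.

Choose one script for each instance of Lemma 4(b). The model has two kinds of states.

- *Script states* are the suffixes of the chosen scripts. Each carries its first edge, and some fixed $z\in Z$ with the same type.
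- *Default states* are the pairs $(e,z)$ such that $(e,t(z))$ is an edge. Each carries that edge and $z$.

Two states are $\sim_a$-related if their edges have the same $a$-vertex. Letters are evaluated by the types.

At a script state, its first profile leads to the next suffix. All other transitions are *default transitions*. From a state carrying $z$, a default transition leads to some fixed default state carrying $\mathrm{succ}(z,P)$. The demand $P$ contains the pending $\emptyset$-goals and is completed as follows.

- If all agents play the same action $\mathrm{test}_{g,j}$ and $g$ is denied, add $\neg g$.
- Otherwise, add each pending goal $g$ with $A_g\ne\emptyset$ such that every member of $A_g$ plays $\mathrm{go}_g$ or a token for $g$.

An action belongs to at most one goal, so these coalitions are disjoint.

Under ir there are finitely many vertices, actions and vertex strategies, and each chosen script has finitely many suffixes. So the model is finite.

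**Lemma 5.** A subformula of $\varphi$ is true at a state exactly when it holds in the type carried by that state.

*Proof.* We use induction on subformulas. Only the strategic cases need an argument. Let the state carry $(e,t)$.

*Case 1: $[g,\mathcal D]$ holds in $t$.* Let $x=(g,\mathcal D,e|A_g)$. Under ir, let all members of $A_g$ always play $x$. Under iR, let them play $x$ first and $\mathrm{go}_g$ afterwards.

Consider an outcome from any of the required starting states. The token $x$ covers its first tuple, so $o_g$ holds in its first type by (3). Let $m\le\infty$ be the number of script transitions in the outcome. They precede all default transitions. If $m>0$, then (S1) applies to the initial script, whose profiles satisfy $\pi_x$ at all times $1\le i<m$.

For an $\mathsf X$-goal, $\psi$ holds at time $1$. This follows from (S1) if $m>0$, and from the definition of default transitions if $m=0$.

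For other goals, let $l\le\infty$ be the first time at which $\chi$ holds on the outcome. By (S1), $o_g$ holds at all finite times $i\le\min(l,m)$. From time $m$ until $\chi$ holds, $g$ is pending and belongs to the demand, so $o_g$ persists. By (T2), $\psi$ holds at all times before $l$.

It remains to show that $l<\infty$ for a $\mathsf U$-goal. If $m=\infty$, this follows from (S1). If $m<\infty$, it follows because Builder wins. Thus the outcome satisfies $\gamma_g$.

*Case 2: $g$ is an $\emptyset$-goal and $o_g$ holds in $t$.* The same argument applies to every path from the state, with (S0) in place of (S1).

*Case 3: $[h,\mathcal E]$ fails in $t$.* Any strategy for $A_h$ extends to a vertex strategy. The script chosen for it is one of the required starting states. Following the script's profiles gives an outcome violating $\gamma_h$.

*Case 4: $g$ is an $\emptyset$-goal and $o_g$ fails in $t$.* At every state, at least one of the two unanimous test profiles for $g$ causes a default transition. For an $\mathsf X$-goal, this transition makes $\psi$ false.

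For other goals, take such transitions as long as $g$ is denied. Then $o_g$ stays false, and so does $\chi$ by (T2). If we reach a state where $\psi$ also fails, $\gamma_g$ is violated. Otherwise $\neg g$ is demanded forever. Since Builder wins, $g$ is then a $\mathsf U$-goal, and it is violated because $\chi$ never holds. ∎

Lemmas 4(a) and 5 give Theorem 3(b). It remains to prove Lemma 4.

### From counterexamples to scripts

Fix a colouring and data $(e,r)$, $[h,\mathcal E]$, $\sigma$ as in Lemma 4(b). Extend $\sigma$ by letting agents outside $A_h$ idle. Call $e_1,\dots,e_k$ the *root vertices*.

The *view* of $e_a$ is $\star$. The view of another vertex $u\in V_a$ is $D\mapsto c(e[a\mapsto u]|D)$, where $e[a\mapsto u]$ is $e$ with its $a$-entry replaced by $u$.

An edge $(e',t)$ *realizes* the position $(t,v_1,\dots,v_k)$ if each $e'_a$ has view $v_a$. For any tuple $e'$ with these views, (2) already gives
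$$c(e'|D)=t|D\quad\text{whenever }e'|D\text{ has at most one non-root entry.}\tag{4}$$

We translate an action $x$ played at $u\in V_a$ into a move $\mu(u,x)$.

- If $x=(g,\mathcal D,f)$ and $\mathcal D'=\{D\in\mathcal D:f|D=e|D\}$ is nonempty, the move is $\mathrm{share}_{g,\mathcal D'}$.
- If $x=(g,\mathcal D,f)$, $A_g=\{a\}$ and $f_a=u\ne e_a$, the move is $\mathrm{own}_g$.
- If $x=\mathrm{go}_g$, the move is $\mathrm{go}_g$.
- Otherwise the move is $\mathrm{idle}$.

This move is legal at the view of $u$. In the first case, the type from which $x$ arose satisfies $[g,\mathcal D']$ by (T1), and it has the same $\bigcup\mathcal D'$-colour as $r$. In the second case, $[g,\{\{a\}\}]\in c(u)$.

**Lemma 6.** Let $p_0p_1\dots$ be a counterexample to a plan $\tau$. Let $(e^i,t_i)$ realize $p_i$, and let $\alpha^i$ be the profiles prescribed by $\sigma$ along $e^0e^1\dots$. Suppose that for all $i$ and $a$:

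1. $\mu(e^i_a,\alpha^i_a)$ is the move of $a$ under $\tau$ at time $i$;
2. if $e^i_a\ne e_a$ and $\alpha^i_a$ mentions $e^i_a$, then no other agent plays $\alpha^i_a$ at time $i$, and under ir also $\alpha^{i+1}_a\neq\alpha^i_a$.

Then $(e^i,t_i,\alpha^i)_i$ is a script as required by Lemma 4(b).

*Proof.* Everything except (S1) follows from the definition of a counterexample. Suppose that all members of $A_g$ play $x=(g,\mathcal D,f)$ at time $i$, and that $e^i|D=f|D$ for some $D\in\mathcal D$.

If $D\subseteq R(p_i)$, then $D\in\mathcal D'$. So $\mathrm{hit}_{\mathcal D'}$ holds and all members of $A_g$ make the move $\mathrm{share}_{g,\mathcal D'}$. By hypothesis 1, $\pi_x$ always implies the predicate $\pi$ of (A1). Now (A1) and (K1) give $\mathrm{Keep}(g,\pi_x)$.

Otherwise, choose $a\in D\setminus R(p_i)$. Then $x$ mentions $e^i_a\ne e_a$. By hypothesis 2, $A_g=\{a\}$, so the move of $a$ is $\mathrm{own}_g$. Under iR, (A2) gives $\mathrm{Keep}(g,\pi_x)$. Under ir, $\pi_x$ fails at time $i+1$, and we use (A2) and (K2). ∎

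## 6. Realization for memoryless strategies

Let each $V_a$ have $N$ elements, and colour all tuples independently and uniformly at random. Put $\ell=\lceil N^{1/3}\rceil$. Constants below depend on $\varphi$ and $k$, but not on $N$.

For some constant $\varepsilon>0$, the following properties hold with probability tending to $1$.

- **(R1)** Every type in $T$ occurs in an edge.
- **(R2)** For every root tuple $e$, each view $v\ne\star$ of each agent is the view of at least $\varepsilon N$ vertices.
- **(R3)** Let $(e,r)$ be an edge and $p=(t,v_1,\dots,v_k)$ a position for root type $r$. For $a\notin R(p)$, let $X_a$ be any set of $\ell$ vertices with view $v_a$. Then $p$ is realized by an edge whose non-root entries lie in the sets $X_a$.

For (R1), take $N$ disjoint full tuples. Each forms an edge with a given type independently, with constant positive probability.

For (R2), the views of distinct non-root vertices over a fixed $e$ are independent and uniform. Apply Chernoff's bound and a union bound over the $N^k$ roots.

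For (R3), the case of at most one agent outside $R(p)$ follows from (4). For the other cases, fix in advance $e$, $t$, a set of $m\ge2$ non-root agents, and $\ell$-element sets $X_a\subseteq V_a\setminus\{e_a\}$ for them. There are $\ell^m$ candidate tuples. Call a candidate *good* if all its subtuples with at least two non-root entries have the colours prescribed by $t$. This has probability at least some constant $\delta>0$.

Each candidate shares two or more non-root entries with at most $\binom m2\ell^{m-2}$ candidates. So we can greedily choose at least $\ell^2/k^2$ candidates that pairwise share at most one non-root entry. These are good independently, so the probability that none is good is at most $\exp(-\delta\ell^2/k^2)$.

The fixed data can be chosen in only $\exp(O(\ell\log N))$ ways. Thus, with probability tending to $1$, every choice has a good candidate. Together with (4), this proves (R3).

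Fix a colouring satisfying (R1)–(R3), with $N$ large. Then Lemma 4(a) holds. Take data as in Lemma 4(b).

**Extracting a plan.** Put $\tau_a(\star)=\mu(e_a,\sigma_a(e_a))$. For $v\ne\star$, let $\tau_a(v)$ be a most frequent value of $\mu(u,\sigma_a(u))$ among the vertices $u$ with view $v$. By (R2), $\Omega(N)$ vertices have this view and this move. Select a uniformly random set $X_{a,v}$ of $2\ell$ of them, independently for each pair $(a,v)$.

Call the selection *free* if no selected vertex is mentioned by the action that $\sigma$ plays at a different selected or root vertex.

An action mentions at most $k$ vertices. So there are $O(N)$ pairs of distinct non-root vertices that could violate freeness, and each pair is selected with probability $O(\ell^2/N^2)$. The actions at the roots mention $O(1)$ vertices, each selected with probability $O(\ell/N)$. The probability of a violation is therefore $O(\ell^2/N)$, uniformly in the data. This is less than $1$ for large $N$. Fix a free selection.

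**Realizing a counterexample.** Rule 2 does not apply, so $\tau$ has a counterexample $p_0p_1\dots$. The counterexamples form an $\omega$-regular language, so we may take an ultimately periodic one.

Split each $X_{a,v}$ into two halves of size $\ell$. By (R3), realize $p_i$ using the first halves when $i$ is even and the second halves when $i$ is odd. Let the chosen edge depend only on $p_i$ and the parity of $i$. The resulting sequence of edges and profiles is ultimately periodic.

Hypothesis 1 of Lemma 6 holds by the choice of the sets $X_{a,v}$. Hypothesis 2 follows from freeness, since no non-root vertex is used at two consecutive times. This proves Lemma 4 for ir. ∎

## 7. Realization for perfect recall

We replace probability by a notion of largeness. Let $\kappa=2^{\aleph_0}$.

A *condition* for agent $a$ consists of a set $Y$ of at most $\kappa$ vertices, called its *domain*, and a prescription of colours. It prescribes a colour for every tuple formed from one unspecified $a$-vertex and zero or more vertices of $Y$ belonging to distinct other agents. A vertex $u\in V_a\setminus Y$ *satisfies* the condition if substituting $u$ gives the prescribed colours. An *extension* enlarges the domain and keeps the old prescriptions.

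There is a colouring in which every condition is satisfied. Build it in $\kappa^+$ stages. At each stage, add a new vertex satisfying each condition over the existing vertices, and colour the remaining new tuples arbitrarily. By regularity of $\kappa^+$, every set of at most $\kappa$ vertices is present at some stage.

Fix this colouring. Lemma 4(a) follows by choosing the $k$ vertices of an edge one after another.

Call $X\subseteq V_a$ *small* if every condition for $a$ has an extension satisfied by no member of $X$. Otherwise call $X$ *large*. Thus a large set has a *witness*: a condition each of whose extensions is satisfied by some member of $X$.

A union of at most $\kappa$ small sets is small. Indeed, we can extend a condition to avoid the sets one at a time, taking unions at limit stages. The domain retains size at most $\kappa$.

Now take data as in Lemma 4(b). The vertices with a given view $v\ne\star$ form a large set, because they are exactly those satisfying a certain condition with domain $\{e_1,\dots,e_k\}$. For a nonempty sequence $\bar u$ over $V_a$ ending in $u$, call $\mu(u,\sigma_a(\bar u))$ the *move of* $\bar u$.

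**Lemma 7.** There are a plan $\tau$ and sets $H_a$ of finite sequences over $V_a$, each containing the empty sequence, such that for every $\bar u\in H_a$:

- if $\bar u$ is nonempty, its move is the value of $\tau_a$ on its sequence of views;
- $\bar ue_a\in H_a$;
- for every view $v\ne\star$, the set of vertices $u$ with view $v$ and $\bar uu\in H_a$ is large.

*Proof.* For $a\notin A_h$, take all sequences. Fix $a\in A_h$. There are at most $\kappa$ candidates $\rho$ for $\tau_a$. For each candidate, define the *$\rho$-bad* sequences by transfinite induction.

At stage $0$, a nonempty sequence becomes bad if its move disagrees with $\rho$. At a later stage, $\bar u$ becomes bad if there are a view $v$ and a small set $E_\rho(\bar u)\not\ni e_a$ such that $\bar uu$ became bad earlier for every $u\notin E_\rho(\bar u)$ with view $v$. Fix this view and this set when $\bar u$ first becomes bad. In all other cases put $E_\rho(\bar u)=\emptyset$.

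If the empty sequence is not $\rho$-bad, we can take $\tau_a=\rho$ and let $H_a$ consist of the sequences that are not $\rho$-bad. So it suffices to find one such $\rho$.

Define a map $\eta$ from view sequences to vertex sequences. It sends the empty sequence to itself, and $\eta(w\star)=\eta(w)e_a$. For $v\ne\star$, put $\eta(wv)=\eta(w)u$, where $u$ has view $v$ and lies outside the small set $\bigcup_\rho E_\rho(\eta(w))$.

Let $\rho(w)$ be the move of $\eta(w)$. No sequence $\eta(w)$ is $\rho$-bad at stage $0$. If $\eta(w)$ becomes $\rho$-bad through the view $v$, then $\eta(wv)$ became bad earlier. So if the empty sequence were $\rho$-bad, we would obtain an infinite descending sequence of ordinals. ∎

**Lemma 8.** Let $p=(t,v_1,\dots,v_k)$ be a position. For $a\in R(p)$ let $X_a=\{e_a\}$, and for other $a$ let $X_a$ be a large set of vertices with view $v_a$. Let $F_a$ map $X_a$ to actions. Then $p$ is realized by an edge $(e',t)$ with $e'\in\prod_aX_a$ such that no token occurring twice in the profile $(F_a(e'_a))_a$ mentions a non-root entry of $e'$.

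*Proof.* If $a\notin R(p)$ and $F_a$ has a large fibre, replace $X_a$ by that fibre. Call these agents, and the agents in $R(p)$, *constant*. For every other agent, all fibres are small.

Choose a witness for each $X_a$ with $a\notin R(p)$. Let $Y$ consist of the domains of these witnesses, the root vertices, and the vertices mentioned by the actions of constant agents.

Choose the entries $e'_a$, for $a\notin R(p)$, one after another and outside $Y$. To choose $e'_a$, extend its witness to a domain containing $Y$ and the entries already chosen. Prescribe $t|D$ for each subtuple $e'|D$ consisting of the new entry, at least one earlier non-root entry, and possibly some root entries. This is consistent with the witness, because the earlier non-root entries lie outside $Y$.

If $a$ is not constant, extend the condition further to avoid the fibres of $F_a$ over the finitely many actions already chosen. Then take $e'_a\in X_a$ satisfying the resulting condition.

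By construction and (4), $(e',t)$ is an edge. Two non-constant agents play different actions. Hence a token played twice is the action of a constant agent, and it mentions only vertices of $Y$. ∎

Take $\tau$ and the sets $H_a$ from Lemma 7. Rule 2 does not apply, so $\tau$ has a counterexample $p_0p_1\dots$. We realize its positions in order, keeping each agent's history $\bar u_a$ in $H_a$.

At time $i$, let $X_a$ be the set of vertices $u$ with the required view and with $\bar u_au\in H_a$. Apply Lemma 8 with $F_a(u)=\sigma_a(\bar u_au)$. Lemma 7 gives hypothesis 1 of Lemma 6, and Lemma 8 gives hypothesis 2.

This proves Lemma 4 for iR and completes the proof of Theorem 3. ∎

## 8. Lower bounds

In the countermodels below, agents not mentioned have one action and one observation.

### Memoryless strategies

The following problem is NEXPTIME-complete [5]. The input is a finite tile set with horizontal and vertical compatibility relations, an origin tile, and a number $n$ in unary. The question is whether the $2^n\times2^n$ grid can be tiled.

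Use letters $x_1,\dots,x_{2n}$ and $y_1,\dots,y_{2n}$ to encode two cells $x,y$. Also use a letter $p_d$ for each tile $d$, and a letter $\mathit{win}$.

Let $\mathit{ok}_{d,d'}$ be a propositional formula of polynomial size expressing two requirements. If $x$ is the origin, then $d$ is the origin tile. If $y$ is the right or upper neighbour of $x$, then $d,d'$ are compatible in that direction. Define
$$\begin{aligned}
\theta={}&\bigwedge_j(K_1x_j\vee K_1\neg x_j)\wedge\bigwedge_d\langle\!\langle1\rangle\!\rangle\mathsf Xp_d,\\
\Gamma={}&\theta\wedge\mathsf{AX}\theta\wedge\bigwedge_j\big((y_j\to\mathsf{AX}x_j)\wedge(\neg y_j\to\mathsf{AX}\neg x_j)\big)\\
&\wedge\bigwedge_{d,d'}\big(\mathit{ok}_{d,d'}\to\mathsf{AX}(p_d\to\mathsf{AX}(p_{d'}\to \mathit{win}))\big).
\end{aligned}$$
We claim that $K_1\mathsf{AX}\Gamma\to\langle\!\langle1\rangle\!\rangle\mathsf F\mathit{win}$ is valid exactly when a tiling exists.

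Let $f$ be a tiling, and consider any model. On a $\sim_1$-class containing a $\theta$-state, the cell $x$ is constant, and some action forces $p_{f(x)}$ from the whole class. Let agent 1 play that action. Take an outcome $s_0s_1\dots$ with $s_0\models\mathsf{AX}\Gamma$, and let $x,y$ be the cells at $s_1$. Then $s_2\models p_{f(x)}$ and $s_3\models p_{f(y)}$, so $s_3\models\mathit{win}$.

Conversely, consider the model with states
$$(0,x,y),\quad(1,x,y),\quad(2,x,y,d),\quad(3,x,y,d,d').$$
Agent 1's actions are the tiles. Transitions increase the first coordinate, called the phase, and record the actions played in phases 1 and 2. Phase 3 loops.

The letters $x_j$ display $x$ in phase 1 and $y$ in phase 2. The letters $y_j$ encode $y$, and $p_d$ marks the last recorded tile. The letter $\mathit{win}$ holds exactly at the phase 3 states whose cells satisfy $\mathit{ok}_{d,d'}$.

Agent 1 has one class for phase 0 and one for phase 3. For each cell, she has one class containing the states of phases 1 and 2 that display it.

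The antecedent holds in phase 0. A memoryless strategy induces a map from cells to tiles, and it enforces $\mathsf F\mathit{win}$ from all of phase 0 only if this map is a tiling. This completes Theorem 1. ∎

### Perfect recall

A *quiz* is a finite directed graph with:

- an initial node $\iota$ and a set $F$ of nodes;
- two observation maps $\mathrm{obs}_1,\mathrm{obs}_2$, each giving $\iota$ a value that it gives no other node;
- a set $\mathrm{Win}(z)\subseteq\{0,1\}^2$ for each node $z$.

A *run* is an infinite path from $\iota$ that visits $F$ infinitely often. Let $f_1,f_2$ map finite observation sequences to bits. The pair *passes* a run $z_0z_1\dots$ if, for some $i$,
$$\big(f_1(\mathrm{obs}_1(z_0\dots z_i)),\ f_2(\mathrm{obs}_2(z_0\dots z_i))\big)\in\mathrm{Win}(z_i).$$

**Lemma 9.** From a quiz one can compute an $\mathrm{ATL}_{iR}$ formula $\Phi$ with the following properties.

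(a) If some pair passes all runs, then $\Phi$ is valid.

(b) If no pair passes all runs in a set $\mathcal R$, then $\Phi$ has a countermodel. The countermodel is finite if $\mathcal R$ is a finite set of ultimately periodic runs.

*Proof.* Use the nodes as letters, together with $b_1,b_2,\mathit{win}$. Let $\theta$ be the conjunction of "exactly one node letter holds", $\mathsf{AF}\bigvee F$, and the following formulas, for all nodes $z$, agents $a\in\{1,2\}$ and pairs $\beta\in\mathrm{Win}(z)$:
$$z\to\mathsf{AX}\bigvee_{z'\text{ a successor of }z}z',
\qquad
z\to K_a\bigvee_{\mathrm{obs}_a(z')=\mathrm{obs}_a(z)}z',$$
$$\langle\!\langle a\rangle\!\rangle\mathsf Xb_a\wedge\langle\!\langle a\rangle\!\rangle\mathsf X\neg b_a,
\qquad
z\to\mathsf{AX}\big((b_1,b_2)=\beta\to\mathit{win}\big).$$
Put
$$\Phi=E_{\{1,2\}}(\iota\wedge\mathsf{AG}\theta)\to\langle\!\langle1,2\rangle\!\rangle\mathsf F\mathit{win}.$$

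(a) All $\theta$-states in one $\sim_a$-class have the same value of $\mathrm{obs}_a$. On a class containing such a state, $a$ can force either next value of $b_a$. She therefore has a perfect-recall strategy that sets $b_a$ according to $f_a$. Every outcome from a state satisfying $\iota\wedge\mathsf{AG}\theta$ traces a run. The pair passes this run, so the outcome reaches $\mathit{win}$.

(b) Take as states the triples $(\rho,\beta,w)$, where $\rho$ is a suffix of a run in $\mathcal R$, $\beta\in\{0,1\}^2$ and $w\in\{0,1\}$. The first node $z$ of $\rho$ determines the node letter and both agents' observations. The other components give the values of $b_1,b_2,\mathit{win}$.

Each agent plays a bit. The transition removes the first node of $\rho$, stores the two bits in $\beta$, and sets $w=1$ exactly when they lie in $\mathrm{Win}(z)$.

Then $\theta$ holds everywhere. The antecedent of $\Phi$ holds at all states $(\rho,\beta,0)$ with $\rho\in\mathcal R$, and neither agent distinguishes these states. A strategy witnessing the consequent would therefore give a pair passing all of $\mathcal R$. ∎

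**Tests.** Put $\Sigma=\{0,1\}^2$. Let a deterministic, always halting, linear bounded automaton decide $L\subseteq\Sigma^+$. Encode its configurations on inputs of length $m$ as words in $\Lambda^m\setminus\Sigma^m$, for a finite alphabet $\Lambda\supseteq\Sigma$.

Write $w\Rightarrow w'$ if $w'$ is the initial configuration on input $w$, or the successor of the configuration $w$. For words $w_1,w_2\in\Lambda^+$ of equal length, call a pair of bits $(\beta_1,\beta_2)$ *acceptable* if:

- $w_1=w_2$ implies $\beta_1=\beta_2$;
- $w_1\Rightarrow w_2$ implies $\beta_1\le\beta_2$;
- if $w_1$ is a rejecting configuration, then $\beta_1=0$.

A deterministic finite automaton reading $w_1,w_2$ in parallel can compute the set of acceptable pairs.

A *test run* leaves $\iota$, shows any such words $w_1,w_2$ to the respective agents letter by letter, and then stays in a sink belonging to $F$. Its intermediate nodes lie outside $F$. They record the two current letters, the state of the finite automaton, and an unobserved bit marking the last letter. At the last letter, $\mathrm{Win}$ is the set of acceptable pairs. At all other nodes of the run it is empty.

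From now on we omit the initial observation from arguments of $f_a$. A pair passes all tests of length $m$ exactly when $f_1$ and $f_2$ agree on $\Lambda^m$, and their common restriction is nondecreasing along $\Rightarrow$ and vanishes on rejecting configurations. This has two consequences.

- Any such pair has $f_1(w)=0$ for all $w\in\Sigma^m\setminus L$.
- Some pair passes all tests and has $f_1(w)=1$ for all $w\in L$. Both agents answer $1$ exactly when no rejecting configuration is reachable from the word seen.

**Finite models.** Given a Turing machine, let $L$ consist of the words $w$ such that the machine does not halt on empty input within $|w|$ steps. Use only test runs, and additionally require $\beta_1=1$ whenever $w_1\in\Sigma^+$.

If the machine never halts, some pair passes all runs, so $\Phi$ is valid. Otherwise choose $w\notin L$. No pair passes the finitely many tests of length $|w|$, so $\Phi$ has a finite countermodel. Thus validity over finite models is $\Pi^0_1$-hard.

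**Arbitrary models.** Let $P\subseteq\mathbb N$ be $\Sigma^1_2$. By Kleene's normal form [20], there is an oracle machine such that $n\in P$ exactly when
$$\exists\xi\in2^\omega\ \ \forall\zeta\in2^\omega\text{ with infinitely many 1s}:\quad\text{the machine halts on }n\text{ with oracles }\xi,\zeta.$$
Here $\zeta$ codes a function on $\mathbb N$ by the gaps between its 1s.

Given $n$, let $L$ consist of the words $(\xi_0,\zeta_0)\dots(\xi_{m-1},\zeta_{m-1})$ for which the machine halts on $n$ within $m$ steps, consulting only these oracle bits. A suitable automaton for $L$ is computable from $n$.

Take the original tests for $L$. Add four *main nodes* $(x,y)\in\Sigma$, each a successor of $\iota$ and of every main node. The node $(x,y)$ belongs to $F$ exactly when $y=1$. At this node, agent 1 observes the letter $(x,y)$, just as in a test, and agent 2 observes a new symbol $\square$. Set
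$$\mathrm{Win}(x,y)=\{(\beta_1,\beta_2):\beta_1=1\text{ or }\beta_2\ne x\}.$$

Given a pair $f_1,f_2$, define $\xi_i=f_2(\square^{i+1})$. The tests place no restriction on $\xi$. Every main run whose first coordinates differ from $\xi$ is passed. Hence the pair passes all main runs exactly when, for every $\zeta$ with infinitely many 1s, $f_1$ takes the value $1$ on some nonempty prefix of $(\xi,\zeta)$.

By the two consequences above, some pair passes all runs exactly when there is a $\xi$ such that each of these sequences $(\xi,\zeta)$ has a prefix in $L$. This is equivalent to $n\in P$. By Lemma 9, validity is $\Sigma^1_2$-hard.

Neither set of validities is recursively enumerable, so neither has a recursive axiomatization. This completes Theorem 2. ∎

## 9. Common knowledge and scope

**Proposition 10.** Theorems 1 and 2 remain true when common knowledge operators $C_G$, for nonempty groups $G$, are added.

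*Proof.* Treat each subformula $C_G\psi$ as a further atom, required to imply $\psi$. Include it among the atoms of $D$-colours whenever $D\cap G\ne\emptyset$. Then (1) still holds.

Add a third rule. Remove $t$ if $C_G\psi$ fails in $t$ and $T$ contains no chain from $t$ to a type falsifying $\psi$ in which consecutive types have the same $\{a\}$-colour for some $a\in G$. This rule is sound by (1) and can be checked in exponential time.

In Lemma 5, a true atom $C_G\psi$ propagates along $\sim_a$ for each $a\in G$, because it belongs to the vertex colour. For a false atom, we lift the chain to the model. Let $(e,r)$ be an edge and let $t|\{a\}=r|\{a\}$. Setting $v_a=\star$, and $v_b(D)=t|D$ for $b\ne a$, gives a position with type $t$. By (R2) and (R3), or by Lemma 8, some edge realizes this position. That edge shares the vertex $e_a$ and is carried by a default state. Iterating lifts the chain. ∎

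All results concern the subjective semantics. They do not cover the objective semantics or $\mathrm{ATL}^*$. The $\Sigma^1_2$ classification allows uncountable models. For $\mathrm{ATL}_{ir}$, sequences of removals are sound and complete certificates of validity, but we have not given a natural Hilbert-style presentation.
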